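\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\bbZ{\mathbb Z}
\newcommand\bbQ{\mathbb Q}
\newcommand\bk{\mathbf k}
\newcommand\bl{\mathbf l}
\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\newcommand\bt{\mathbf t}
\newcommand\bv{\mathbf v}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}
\newcommand\cL{\mathcal L}

\begin{document}

\begin{center}
\large
\textsc{Nonattacking Empresses\\ and a Holonomic Count of Permutations\\ with Forbidden Differences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small
\noindent{\sc Abstract.}
An \emph{empress} is a chess piece that moves as a rook or as a knight. A sequence is \emph{P-recursive}, or holonomic, if it satisfies a linear recurrence with polynomial coefficients. We prove that the number of ways to place $n$ nonattacking empresses on an $n\times n$ board is P-recursive, hence computable in time polynomial in $n$. The same holds for the number of $2$-prolific permutations, whose points are at mutual Manhattan distance at least $4$.

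Both results are cases of a theorem about a rook with finitely many extra moves of the forms $(r,bs)$ and $(2r,\pm s)$, where $r$ and $s$ are fixed. The generating function of its placements, counted by the two dimensions of the board, the number of pieces, and the number of attacks, is D-finite. This includes the holonomy of Hertzsprung's numbers, due to Riordan, and Padhi's solution of a problem of Spahn and Zeilberger. The proof contracts long interleaved chains of attacks, after which the connected groups of pieces fit together in only finitely many ways.
\par}

\tableofcontents

\section{Introduction}\label{intro}

A \emph{placement} on the board $[m]\times[n]$ is a set of its points, no two in the same column or row. (The first coordinate is the column.) A \emph{move} is an integer vector whose first coordinate is positive and whose second is nonzero. Given a finite set $S$ of moves, two points \emph{attack} each other if they differ by a member of $S$. We identify a permutation $\pi$ of $[n]$ with the placement $\{(i,\pi_i)\}$.

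The moves of a knight are $(1,\pm2)$ and $(2,\pm1)$. Thus the number $e(n)$ of ways to place $n$ nonattacking empresses on an $n\times n$ board is the number of permutations of $[n]$ in which
$$
|\pi_{i+1}-\pi_i|\neq2 \quad\text{and}\quad |\pi_{i+2}-\pi_i|\neq1
$$
for all $i$. The sequence begins $1, 2, 2, 8, 20, 94, 438, 2766$. It was studied by Kot\v{e}\v{s}ovec \cite{Kot}, and it also counts the permutations without separators, in the sense of Bagno, Eisenberg, Reches, and Sigron \cite{BERS}. It is known that $e(n)/n!\to\exp(-4)$. The sequence is classified as hard in \cite[A137774]{OEIS}, and we know of no earlier recurrence or polynomial-time algorithm for it.

\begin{thm}\label{T:empress}
The sequence $e(n)$ is P-recursive.
\end{thm}

Consequently $e(n)$ can be computed with $O(n)$ arithmetic operations, which answers the enumeration problem in the sense of Wilf \cite{Wilf}.

Neither the square board nor the absence of attacks is essential. Let $N_S(m,n,k,a)$ be the number of placements of $k$ points on $[m]\times[n]$ with exactly $a$ attacking pairs.

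\begin{thm}\label{T:main}
Let $r,s$ be positive integers. Let $S$ be a finite set of moves, each of which is $(2r,s)$, or $(2r,-s)$, or $(r,bs)$ for some nonzero integer $b$. Then
$$
\sum_{m,n,k,a\geq0} N_S(m,n,k,a)\,x^my^nz^ku^a
$$
is D-finite. For each fixed $a$, the number of permutations of $[n]$ with exactly $a$ attacking pairs is P-recursive in $n$.
\end{thm}

A second application concerns patterns. A permutation of $[n]$ is \emph{$k$-prolific} if the $\binom nk$ ways of deleting $k$ entries all leave different patterns. Bevan, Homberger, and Tenner \cite{BHT} proved that this happens precisely when every two of its points are at Manhattan distance at least $k+2$. Blackburn, Homberger, and Winkler \cite{BHW} showed that the proportion of such permutations tends to $\exp(-k^2-k)$. Exact enumeration, as far as we know, had been achieved only for $k=1$, which is Hertzsprung's problem.

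\begin{cor}\label{C:prolific}
The number of $2$-prolific permutations of $[n]$ is P-recursive.
\end{cor}

The closest earlier work treats one move, or one move with its mirror image. Riordan \cite{Riordan} found a recurrence for Hertzsprung's case, $S=\{(1,\pm1)\}$. Spahn and Zeilberger \cite{SZ} counted the permutations without attacks for $S=\{(r,s)\}$ and $S=\{(r,\pm s)\}$ and asked whether those sequences are always P-recursive. Padhi \cite[Theorem 5.1]{Padhi} proved that they are. His proof builds on Matsuo's device, reported in \cite{SZ}, of separating the columns and rows into residue classes, after which every move joins adjacent columns. No such separation is possible for the knight.

Our framework comes from earlier work. We expand over sets of attacks, so that each connected set of attacks becomes a rigid object. Forge and Zaslavsky \cite{FZ} develop that expansion for lattice points in a box that avoid equations $\bx_j=\bx_i+\mathbf a$. As in \cite{SZ}, we then match a tiling of the rows with a tiling of the columns, at the cost of one factorial for each type of tile. If there are finitely many types, Lipshitz's theorem on diagonals \cite{LipDiag} applies, in the way Gessel \cite{Gessel} used it for regular graphs. We also use Matsuo's device to remove $r$ and $s$.

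The difficulty is that a knight produces infinitely many types. Its connected sets of attacks branch and contain cycles, and two of them can interleave for any distance. The new step is to contract the interleaved stretches, which we call braids. That changes the generating function only by rational factors. There remain infinitely many connected sets, but they are described by a finite automaton and they meet each other in finitely many ways. The outcome is an exact formula, Theorem \ref{T:formula}, in terms of two rational series.

\begin{exam}\label{X:vee}
Consider the knight's moves in the permutation
$$
9,\ 7,\ 10,\ 6,\ 11,\ 5,\ 12,\ 4,\ 13,\ 3,\ 14,\ 2,\ 15,\ 1,\ 8 .
$$
The entries $9,10,\ldots,15$ form a chain of attacks by the move $(2,1)$, and $7,6,\ldots,1$ form a chain by $(2,-1)$. The attack between $9$ and $7$ connects them. The two chains alternate in the columns, but each occupies an unbroken interval of rows. It is this feature that lets us shorten both at once without disturbing anything else. We do so in Example \ref{X:vee2}.
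\end{exam}

We have not computed the recurrences whose existence we prove. Nor do we settle the problem for arbitrary $S$; in particular, $k$-prolific permutations for $k\geq3$ are outside our theorem.

Section \ref{defs} sets up marked placements and describes how their components lie in the columns. Section \ref{braids} carries out the contraction and Section \ref{tiles} derives the formula. In Section \ref{boards} we return to ordinary boards and prove the results stated above.

\section{Marked placements}\label{defs}

Notation: Bold letters are finite lists of variables or of nonnegative integers. We write $\bt^\bk:=\prod t_i^{k_i}$ and $\bk!:=\prod k_i!$, and $[\bt^\bk]A$ is the coefficient of $\bt^\bk$ in $A$. All series are formal, with rational coefficients.

\subsection{D-finite series}\label{dfinite}

A power series is \emph{D-finite} if, for each of its variables, it satisfies a nontrivial homogeneous linear differential equation in that variable whose coefficients are polynomials in all the variables. We use these known facts.
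\begin{enumerate}
\item[(Di)] Rational power series are D-finite, as are sums and products of D-finite series \cite{LipD}.
\item[(Dii)] If $\sum_{i,j} A_{ij}(\bv)\,t^it'^j$ is D-finite, so is its \emph{diagonal} $\sum_i A_{ii}(\bv)\,t^i$ \cite{LipDiag}.
\item[(Diii)] A series in one variable is D-finite if and only if its coefficient sequence is P-recursive \cite[Section 6.4]{EC}. In particular, $\sum k!\,t^k$ is D-finite.
\end{enumerate}
We also need an elementary observation.
\begin{enumerate}
\item[(Div)] If $A\in\bbQ[\bt][[\bv]]$ is D-finite, it remains so when the $t_i$ are translated by constants.
\end{enumerate}
Indeed, translation is an automorphism of $\bbQ[\bt][[\bv]]$ that commutes with differentiation and takes nonzero polynomials to nonzero polynomials.

\begin{lem}\label{L:pair}
Let $A=\sum A_\bk(\bv)\bt^\bk$ and $B=\sum B_\bk(\bv)\bt^\bk$ be D-finite. Suppose each monomial in $\bv$ occurs in $A_\bk B_\bk$ for only finitely many $\bk$. Then $\sum_\bk A_\bk B_\bk$ and $\sum_\bk \bk!\,A_\bk B_\bk$ are D-finite.
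\end{lem}

\begin{proof}
Take the diagonal of $A(\bt,\bv)B(\bt',\bv)$ in each pair $t_i,t'_i$. The result is the D-finite series $C:=\sum A_\bk B_\bk\bt^\bk$. For the second sum, multiply $C$ by $\sum\bk!\,\bt'^\bk$ and take diagonals again. In either case we have a D-finite member of $\bbQ[\bt][[\bv]]$, and we want its value when all $t_i=1$. By (Div) we may replace $t_i$ by $t_i+1$. Then we set $t_i=0$, which is the same as taking the diagonal in $t_i$ and a variable that does not occur.
\end{proof}

\subsection{Compound boards}\label{compound}

A \emph{compound board} has $r$ separate intervals of columns, indexed by $\alpha\in[r]$, and $s$ separate intervals of rows, indexed by $\beta\in[s]$. The intervals have arbitrary lengths, possibly $0$. A point is a column together with a row; its \emph{home} is the pair $(\alpha,\beta)$ of their intervals. A placement is again a set of points with distinct columns and distinct rows. Two points attack if they have the same home and differ by a move. Words like ``adjacent'' and ``between'' always refer to columns, or rows, of one interval. For empresses and prolific permutations $r=s=1$, and homes can be ignored.

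Until Section \ref{boards} we fix $r$, $s$, and a finite set of moves of two kinds: \emph{steep} moves $(1,b)$ and \emph{flat} moves $(2,\pm1)$. We also fix an integer $d\geq1$ such that $|b|\leq d$ for every steep move.

A \emph{marked placement} is a compound board, a placement on it, and a set of attacking pairs, called \emph{marks}. Not every attacking pair has to be marked. The \emph{weight} is the product of $x_\alpha$ for each column of interval $\alpha$, $y_\beta$ for each row of interval $\beta$, $z$ for each point of the placement, and $u$ for each mark. We define
$$
F(\bx,\by,z,u):=\text{the sum of the weights of all marked placements.}
$$

\subsection{Clusters}\label{clusters}

A \emph{cluster} is a connected component of the graph formed by the points and marks. Its points have a common home. Its \emph{span} is the smallest interval of columns that contains its columns, and a \emph{hole} is a column of the span that the cluster does not use. A \emph{step} leads from a point of the cluster to its next point on the right.

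Since a mark has width $1$ or $2$, so does a step, and a step of width $2$ must be a flat mark. Hence:
\begin{equation}\label{E:hole}
\text{\emph{both neighbors of a hole of $C$ are columns of $C$.}}
\end{equation}
In particular, two holes of $C$ are never adjacent, and a column is a hole of at most one cluster. Therefore no column lies in three spans.

A cluster is \emph{inner} if its span is contained in that of another cluster, called its \emph{host}. Otherwise it is \emph{outer}. The outer clusters in one column interval are in the same order whether we compare their left ends or their right ends.

\begin{lem}\label{L:structure}
In a marked placement:
\begin{enumerate}
\item[(i)] An inner cluster with $\ell$ points is a path of flat marks whose columns $c,c+2,\ldots,c+2\ell-2$ are holes of its host. The host is unique and is outer.
\item[(ii)] If the spans of two outer clusters meet, the clusters are consecutive, say $C$ before $C'$. The intersection has an even number $2j$ of columns. These are, alternately, the holes in the last $j$ steps of $C$, occupied by $C'$, and the holes in the first $j$ steps of $C'$, occupied by $C$.
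\item[(iii)] An empty column is either a hole of one outer cluster or outside every span.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $C$ have host $H$. Every column of $C$ is a hole of $H$, so $H$ is unique and all steps of $C$ have width $2$. Suppose $H$ had a host $H'$. A column adjacent to a column of $C$ belongs to $H$, so it is a hole of $H'$, and \eqref{E:hole} gives $H'=C$. Then $C$ and $H$ would have the same span, which is impossible since a cluster uses the end columns of its span.

In (ii), the span of an outer cluster between $C$ and $C'$ would contain the intersection, putting a column in three spans. A column of the intersection cannot be used by both clusters or be a hole of both, so it is used by one and is a hole of the other. The two kinds alternate by \eqref{E:hole}. The first column is the left end of $C'$ and the last is the right end of $C$.

Part (iii) holds because the holes of an inner cluster are occupied by its host.
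\end{proof}

We call $j$ the \emph{overlap} of $C$ and $C'$. Consecutive outer clusters with disjoint spans have overlap $0$.

\section{Braids}\label{braids}

A column is \emph{plain} if it holds a point that lies on two flat marks and no steep mark. A \emph{braid} is a maximal interval of plain columns, and its \emph{length} is its number of columns. We write $h(c)$ for the row of the point in column $c$.

Suppose $c+1,\ldots,c+L$ is a braid with $L\geq2$. The points in columns $c-1,\ldots,c+L+2$ form two paths of flat marks, one for each parity of column. We call them the \emph{strands}. Along a strand the row changes by $\pm1$ and never repeats, so the strand runs monotonically through consecutive rows. If the strands have homes $(\alpha,\beta)$ and $(\alpha,\beta')$, the \emph{factor} of the braid is
\begin{equation}\label{E:g}
g_{\alpha\beta\beta'}:=\frac1{1-x_\alpha^2\,y_\beta y_{\beta'}\,z^2u^2}.
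\end{equation}

\subsection{Contraction}\label{contraction}

A marked placement is \emph{reduced} if every braid has length at most $2d+1$. In a reduced placement a braid is \emph{long} if its length is $2d$ or $2d+1$. The \emph{full weight} of a reduced placement is its weight times the factors of its long braids.

\begin{prop}\label{P:reduce}
$F$ is the sum of the full weights of all reduced marked placements.
\end{prop}

\begin{proof}
We define two operations on a braid $c+1,\ldots,c+L$. Throughout, $\epsilon\in\{1,2\}$. When $L\geq2d$, the rows
\begin{equation}\label{E:buffer}
h(c+\epsilon),\ h(c+\epsilon+2),\ \ldots,\ h(c+\epsilon+2d-2)
\end{equation}
are $d$ consecutive rows whose points are in plain columns. Thus no steep mark has an end in any of them.

\emph{Lengthening} applies when $L\geq2d$. Insert two new columns between $c$ and $c+1$. For each $\epsilon$, insert a new row between the adjacent rows $h(c+\epsilon-2)$ and $h(c+\epsilon)$, and put a point in that row and the $\epsilon$th new column. Replace the flat mark between the old columns $c+\epsilon-2$ and $c+\epsilon$ by two marks through the new point. Both have the same vector as the mark they replace.

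We must check that every other mark keeps its vector, that is, that it crosses no place of insertion. The only other mark that could cross between columns $c$ and $c+1$ is a steep one, and there is none because $c+1$ is plain. Another mark that crossed between rows $h(c+\epsilon-2)$ and $h(c+\epsilon)$ would also be steep. Its height being at most $d$, it would have an end in one of the rows \eqref{E:buffer}, which is impossible.

\emph{Shortening} applies when $L\geq2d+2$. Delete columns $c+1$ and $c+2$ together with their points and the rows of those points, and replace the two marks at each deleted point by a single mark. The new mark has the common vector of the two old ones. A mark that passes over one deleted column ends in the other, so it is among those replaced. A mark that passed over the deleted row $h(c+\epsilon)$ would be steep, with an end in one of the rows \eqref{E:buffer}. So again all other marks keep their vectors.

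The two operations are inverse to each other. They change the length of the chosen braid by $2$. They preserve the list of braids, the lengths of the other braids, and the homes of all strands. Lengthening multiplies the weight by $x_\alpha^2y_\beta y_{\beta'}z^2u^2$.

Now take the braids of a marked placement in order, by column interval and from left to right, and shorten each as often as possible. This is a bijection from marked placements to reduced marked placements with a nonnegative integer, the number of shortenings, attached to each long braid. Summing over those integers gives the factors \eqref{E:g}.
\end{proof}

\begin{exam}[Example \ref{X:vee}, continued]\label{X:vee2}
Here $d=2$. Mark all thirteen attacks. Columns $3,\ldots,12$ form a braid of length $10$. Three shortenings produce
$$
6,\ 4,\ 7,\ 3,\ 8,\ 2,\ 9,\ 1,\ 5,
$$
which is reduced and has one long braid, in columns $3,\ldots,6$.
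\end{exam}

\subsection{Reduced clusters}\label{reduced}

Contraction has two effects. It bounds the way in which different clusters meet, and it bounds the steps within a cluster.

\begin{lem}\label{L:where}
The braids of length at least $2$ in a marked placement are the following:
\begin{enumerate}
\item[(i)] for each outer cluster, the braids of length at least $2$ of that cluster considered by itself;
\item[(ii)] for each inner cluster with $\ell\geq3$ points, one braid of length $2\ell-3$, with one strand in the cluster and the other in its host;
\item[(iii)] for each two consecutive outer clusters with overlap $j\geq2$, one braid of length $2j-2$, with one strand in each.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose two adjacent plain columns belong to one cluster, which is then outer. Following flat marks, we see that their whole braid and the two columns flanking it belong to that cluster. So the braid is the same whether or not the other clusters are present. That gives (i).

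Otherwise the strands lie in different clusters, which use adjacent columns. The braid is contained in both spans. By Lemma \ref{L:structure} and \eqref{E:hole}, the clusters are an inner cluster and its host, or two consecutive outer clusters. The intersection of their spans has $2\ell-1$ or $2j$ columns, respectively, used by the two clusters alternately. Its end columns are ends of spans, so they are not plain. Each of its other columns lies between two holes of the cluster that uses it, so it is plain.
\end{proof}

Thus in a reduced placement $\ell\leq d+2$ and $j\leq d+1$, and the braid in (ii) or (iii) is long exactly when equality holds.

A \emph{shape} is a connected marked placement of finitely many points in $\bbZ^2$, taken up to translation, with no braid longer than $2d+1$. Every cluster of a reduced placement is a translate of a shape.

\begin{lem}\label{L:step}
In a shape, every step changes the row by at most $3d+3$.
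\end{lem}

\begin{proof}
A step of width $2$ is a flat mark, so consider a step from column $c$ to column $c+1$. Let $J$ be the maximal interval of columns, containing these two, in which every two columns at distance $2$ are joined by a flat mark.

We claim that a steep mark joins two columns of $J$. By maximality, every mark that leaves $J$ on the left does so from the first column of $J$, and every mark that leaves on the right does so from the last. No mark passes over all of $J$. Hence, without a steep mark inside $J$, its odd and even columns would be in different components. That proves the claim.

Choose such a mark, on columns $f$ and $f+1$, with $|f-c|$ least. By symmetry assume $f\geq c$. The columns $c+2,\ldots,f-1$ are plain, so $f-c\leq2d+3$. Within $J$ we have $|h(i+2)-h(i)|=1$, so $|h(i+1)-h(i)|$ changes by at most $1$ when $i$ increases by $1$. Therefore
$$
|h(c+1)-h(c)|\leq|h(f+1)-h(f)|+(f-c)\leq3d+3. \qedhere
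$$
\end{proof}

\section{Tiles}\label{tiles}

We now take a reduced placement apart into its clusters, recording on each one how its holes are to be filled.

An \emph{inner tile} is a home $(\alpha,\beta)$ and a shape with $\ell\leq d+2$ points, all of whose steps have width $2$. Its \emph{type} is $\kappa=(\alpha,\beta,\ell)$.

An \emph{outer tile} consists of:
\begin{enumerate}
\item[(a)] a home $(\alpha,\beta)$ and a shape;
\item[(b)] integers $i,j\in\{0,\ldots,d+1\}$ such that the shape has at least $i+j$ steps, of which the first $i$ and the last $j$ have width $2$;
\item[(c)] a division of the holes in the remaining steps into \emph{vacant} holes and \emph{slots}. A slot is a set of holes $c,c+2,\ldots,c+2\ell-2$, where $1\leq\ell\leq d+2$, with a label $\beta'\in[s]$.
\end{enumerate}
The type of the outer tile is $\tau=(\alpha,\beta,i,j)$ and that of the slot is $\kappa=(\alpha,\beta',\ell)$. There may be infinitely many tiles, but there are only finitely many types.

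The \emph{weight} of a tile with home $(\alpha,\beta)$ is the product of $x_\alpha y_\beta z$ for each point, $u$ for each mark, $x_\alpha$ for each vacant hole, $g_{\alpha\beta\beta}$ for each long braid of its shape, and $g_{\alpha\beta\beta'}$ for each slot of type $(\alpha,\beta',d+2)$.

\subsection{The row series}\label{rows}

A \emph{row packing} consists of $s$ row intervals and a set of tiles, each assigned a vertical position in the row interval of its home, such that no row is used twice. The same tile may occur in several positions. No columns are assigned. The weight of a row packing is the product of the weights of its tiles and of $y_\beta$ for each unused row of interval $\beta$.

Introduce variables $t_\tau$, $p_\kappa$, $q_\kappa$ for the types. The \emph{row series} $R$ is the sum over all row packings of the weight, multiplied by $t_\tau$ for each outer tile of type $\tau$, $p_\kappa$ for each inner tile of type $\kappa$, and $q_\kappa$ for each slot of type $\kappa$.

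To show that $R$ is rational we use a general lemma. Let $\Sigma$ be a finite alphabet in which each letter $\sigma$ has a displacement $\delta(\sigma)\in\bbZ$ and a weight, which is a rational power series without constant term. The word $\sigma_1\cdots\sigma_k$, \emph{laid at} the integer $h$, puts $\sigma_i$ in position $h+\delta(\sigma_1)+\cdots+\delta(\sigma_{i-1})$. For a set $\cL$ of nonempty words, an \emph{$\cL$-packing} of $[n]$ is a set of laid words of $\cL$ whose letters all fall in distinct positions of $[n]$. Its weight is the product of the weights of the letters and of a variable $y$ for each unused position.

\begin{lem}\label{L:packing}
If $\cL$ is a regular language, the sum of the weights of all $\cL$-packings of $[n]$, over all $n\geq0$, is rational.
\end{lem}

\begin{proof}
Fix a deterministic finite automaton for $\cL$ and let $M:=\max|\delta(\sigma)|$. Given a packing, leave the unused positions blank. Label each used position with its letter, the state of the automaton just before it reads that letter, and whether the letter is first and whether it is last in its word.

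In any sequence of $n$ labels and blanks, draw an arrow from each labelled position $h$ that is not last to $h+\delta(\sigma)$, where $\sigma$ is its letter. The sequence comes from a packing, necessarily unique, if and only if:
\begin{enumerate}
\item every arrow ends at a labelled position that is not first, whose state results from the state and letter at the tail;
\item every labelled position that is not first receives exactly one arrow;
\item every first position has the initial state, and at every last position the state and letter lead to acceptance;
\item the arrows form no cycle.
\end{enumerate}
For under these conditions the arrows form disjoint paths, each of which spells a word of $\cL$.

Each of the first three conditions involves only positions within distance $M$ of one position, so a finite automaton reading from $1$ to $n$ can test it. Since at most one arrow enters and at most one leaves each position, we may ignore directions in (4). To test it, the automaton remembers the last $M$ labels and which of their positions are connected by arrows among the positions already read. That is enough to tell whether the next position closes a cycle, and to update the information. So the valid sequences form a regular language, and the transfer-matrix method \cite[Section 4.7]{EC} shows that their generating function is rational.
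\end{proof}

\begin{prop}\label{P:rows}
$R$ is a rational power series.
\end{prop}

\begin{proof}
Encode a tile by a word with one letter for each point, from left to right. The letter records the type of the tile; the vector of the step to the next point, or that there is none; which marks go from the point to the right; and whether the point begins a long braid. If the step contains a hole of an outer tile, the letter also records whether that hole is one of those in (b), is vacant, or is in a slot, and in the last case the type of the slot and the place of the hole within it. By Lemma \ref{L:step} finitely many letters suffice.

Let the displacement of a letter be the change of row in its step, or $0$ if there is no step. The weight of a tile, together with its variables $t$, $p$, $q$, is a product of weights of its letters: we charge the type of the tile to the last letter and each slot to its first hole.

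A word over this alphabet encodes a tile if and only if three things are true. First, the recorded data are consistent: the type is constant, only the last letter lacks a step, each mark ends at a point and has the vector of a move, no braid is longer than $2d+1$, long braids are recorded correctly, and the steps and holes are as the definition of a tile requires. Each of these requirements concerns a bounded number of consecutive letters, possibly at an end of the word. Second, the marks connect the points. A mark joins points at most two letters apart. So a finite automaton tests connectedness by remembering the last two letters and whether their points are already connected, and rejecting if a component is closed off from the rest. Third, the points lie in distinct rows.

Let $\cL_\beta$ be the set of words with row interval $\beta$ that satisfy the first two conditions. It is regular. The third condition holds automatically for a word in a packing. Hence a row packing is the same as a choice of an $\cL_\beta$-packing for each $\beta$, and $R$ is a product of $s$ series that are rational by Lemma \ref{L:packing}.
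\end{proof}

\subsection{The column series}\label{columns}

A \emph{schedule} for column interval $\alpha$ is a sequence, possibly empty, of outer types $\tau_\nu=(\alpha,\beta_\nu,i_\nu,j_\nu)$, $1\leq\nu\leq\rho$, in which
$$
i_1=0,\qquad j_\nu=i_{\nu+1}\ \text{ for }\nu<\rho,\qquad j_\rho=0,
$$
together with a \emph{gap} at the beginning and a gap after every term with $j_\nu=0$. A gap is a nonnegative number of empty columns. The weight of a schedule is the product of $x_\alpha$ for each column in a gap and $g_{\alpha\beta_\nu\beta_{\nu+1}}$ for each $\nu$ with $j_\nu=d+1$.

Let $E_\alpha$ be the sum over all schedules for $\alpha$ of the weight times $\prod_\nu t_{\tau_\nu}$. The \emph{column series} is $E:=E_1\cdots E_r$. Each gap contributes $1/(1-x_\alpha)$, and all other factors and conditions involve at most two consecutive terms. Therefore $E$ is rational, again by the transfer-matrix method.

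\subsection{The formula}\label{formula}

\begin{thm}\label{T:formula}
The generating function of marked placements is
\begin{equation}\label{E:formula}
F=\sum_{\bk,\bl}\bk!\;\bl!\;\big([\bt^\bk\bp^\bl\bq^\bl]R\big)\,\big([\bt^\bk]E\big),
\end{equation}
and it is D-finite.
\end{thm}

\begin{proof}
We show that reduced marked placements correspond bijectively to the following data:
\begin{enumerate}
\item a row packing;
\item a schedule for each $\alpha$, and a type-preserving bijection from the terms of all the schedules to the outer tiles of the packing;
\item a type-preserving bijection from the inner tiles of the packing to the slots of its outer tiles.
\end{enumerate}

Begin with a reduced placement. Its inner clusters are inner tiles. Make each outer cluster into an outer tile by letting $i$ and $j$ be its overlaps with the preceding and following outer clusters, or $0$ if there is no such cluster. Its empty holes are declared vacant, and each inner cluster that it hosts defines a slot, labelled by the row interval of that cluster. By Lemma \ref{L:structure} this accounts for every hole, and by Lemma \ref{L:where} the bounds on $i$, $j$, $\ell$ hold. The rows of the clusters give (1). The order of the outer clusters and the columns outside all spans give (2). The positions of the inner clusters give (3).

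Conversely, take data (1)--(3). The rows are given, so we have to assign columns. Lay down the outer tiles $C_1,\ldots,C_\rho$ of interval $\alpha$ in order, after the initial gap. If $j_\nu=0$, let the prescribed gap follow $C_\nu$, and begin the next tile, if any, just after it. If $j_\nu>0$ and $C_\nu$ ends in column $c$, begin $C_{\nu+1}$ in column $c-2j_\nu+1$. Then the first $j_\nu$ points of $C_{\nu+1}$ fill the last $j_\nu$ holes of $C_\nu$, and the last $j_\nu$ points of $C_\nu$ fill the first $j_\nu$ holes of $C_{\nu+1}$. In either case both the left and the right ends increase strictly with $\nu$.

We check that $C_{\nu-1}$ ends before $C_{\nu+1}$ begins. That follows from the increase of the ends if $i_\nu=0$ or $j_\nu=0$. Otherwise $C_{\nu-1}$ ends in the $i_\nu$th hole of $C_\nu$ from the left and $C_{\nu+1}$ begins in the $j_\nu$th hole from the right, and the former precedes the latter by (b). So only consecutive spans meet, no column is used twice, and all slots and vacant holes are still empty. Finally, put each inner tile into its slot.

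We now have a marked placement whose clusters are the tiles. An inner tile lies strictly within the span of an outer tile, and the span of one outer tile never contains that of another. Thus the inner and outer clusters are exactly the inner and outer tiles. The placement is reduced by Lemma \ref{L:where}, and the two constructions are inverse to each other.

Next we compare weights. Every row is used by a tile or is unused in the packing. Every column is used by a tile, is a vacant hole, or is in a gap. By Lemma \ref{L:where}, every long braid belongs to the shape of an outer tile, to a slot with $\ell=d+2$, or to an overlap $j=d+1$. Hence the full weight of the placement is the weight of the row packing times the weights of the schedules.

Suppose the packing has $k_\tau$ outer tiles of each type $\tau$ and $l_\kappa$ inner tiles of each type $\kappa$. The bijections exist only if the schedules have $k_\tau$ terms of type $\tau$ and the packing has $l_\kappa$ slots of type $\kappa$. Then there are $\bk!\,\bl!$ choices of them, since the tiles of a packing are distinguished by their rows. With Proposition \ref{P:reduce}, that proves \eqref{E:formula}.

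For D-finiteness, let $A$ be the diagonal of $R$ in all the pairs $p_\kappa,q_\kappa$, and let $B:=E\prod_\kappa(1-p_\kappa)^{-1}$. Both are D-finite, by Proposition \ref{P:rows}, (Di), and (Dii). The term of $\bk,\bl$ in \eqref{E:formula} is divisible by $z^{\sum k_\tau+\sum l_\kappa}$, because every tile has a point. So Lemma \ref{L:pair} applies to $A$ and $B$, with the list $(\bt,\bp)$ in the role of $\bt$.
\end{proof}

\begin{exam}[Hertzsprung's problem]\label{X:kings}
Let $r=s=1$, with moves $(1,\pm1)$. A shape is an increasing or decreasing run and has no holes. So there are no slots, only $\bl=0$ contributes, and every outer tile has $i=j=0$. With $w:=xyz$, the total weight of the outer tiles is $T=w(1+uw)/(1-uw)$. The relevant part of $R$ is $1/(1-y-tT)$, and \eqref{E:formula} becomes
$$
F=\sum_{k\geq0}\frac{k!\,T^k}{(1-x)^{k+1}(1-y)^{k+1}} .
$$
Dropping the factors for empty rows and columns and putting $u=-1$ gives the known generating function $\sum k!\,w^k(1-w)^k/(1+w)^k$ of \cite[A002464]{OEIS}.
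\end{exam}

\begin{exam}[Slots and overlaps]\label{X:flat}
Let $r=s=1$, with the single move $(2,1)$. We find the coefficient of $x^4y^4z^4$ in \eqref{E:formula}. With no marks there are four one-point outer tiles, which have one row packing and $4!$ orders. With one mark there are a two-point outer tile with a slot, a one-point inner tile, and a one-point outer tile; they have $3!$ row packings and $2!$ orders. With two marks there are two two-point outer tiles, having $(i,j)=(0,1)$ and $(1,0)$; they have two row packings and one order. The total, $24+12u+2u^2$, agrees with a direct count of marked permutations of $[4]$.
\end{exam}

\section{Ordinary boards: empresses and prolific permutations}\label{boards}

\begin{proof}[Proof of Theorem \ref{T:main}]
Divide the first coordinate of each move in $S$ by $r$ and the second by $s$. The resulting moves are steep or flat. Let $F$ be their generating function on compound boards with $r$ column intervals and $s$ row intervals.

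A placement with $a$ attacking pairs contributes the factor $(1+u)^a$ to $F$ when we sum over its sets of marks. Therefore $G:=F(\bx,\by,z,u-1)$ counts unmarked placements on compound boards, with $u$ recording the number of attacks. It is D-finite by Theorem \ref{T:formula} and (Div).

Separate the columns of $[m]\times[n]$ into residue classes modulo $r$ and the rows into residue classes modulo $s$. We get a compound board in which column interval $\alpha$ has length $m_\alpha:=|\{c\in[m]:c\equiv\alpha \pmod r\}|$, and similarly for rows. Two points differ by a move in $S$ exactly when they attack on this compound board. The series
$$
\sum_{m\geq0}x^m\prod_{\alpha=1}^r x_\alpha^{m_\alpha}
=\frac{1+xx_1+x^2x_1x_2+\cdots+x^{r-1}x_1\cdots x_{r-1}}{1-x^rx_1\cdots x_r}
$$
is rational. Let $B$ be its product with the corresponding series in $y$ and $\by$. Apply Lemma \ref{L:pair}, without factorials, to $G$ and $B$, with $(\bx,\by)$ in the role of $\bt$. Its hypothesis holds because each pair $m,n$ occurs in just one term of $B$. The resulting D-finite series is $\sum N_S(m,n,k,a)x^my^nz^ku^a$.

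Taking two diagonals shows that $\sum_{n,a}N_S(n,n,n,a)z^nu^a$ is D-finite. Lemma \ref{L:pair} with $B=u^a$ extracts the coefficient of $u^a$, and (Diii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:empress} and Corollary \ref{C:prolific}]
Take $r=s=1$ and $a=0$ in Theorem \ref{T:main}. For empresses, $S=\{(1,\pm2),(2,\pm1)\}$. By the theorem of \cite{BHT} quoted in the introduction, a permutation of length greater than $2$ is $2$-prolific precisely when no two of its points are at Manhattan distance $2$ or $3$. That is the absence of attacks for $S=\{(1,\pm1),(1,\pm2),(2,\pm1)\}$.
\end{proof}

The sets $S=\{(r,s)\}$ and $S=\{(r,\pm s)\}$ give the sequences of Spahn and Zeilberger, so Theorem \ref{T:main} contains Padhi's theorem. Taking $s=r$ and $S=\{(r,\pm2r),(2r,\pm r)\}$ gives an infinite family of the pieces, combining a rook and a leaper, that Kot\v{e}\v{s}ovec considered in \cite{Kot}.

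\begin{cor}\label{C:leaper}
For every $r\geq1$, the number of ways to place $n$ nonattacking pieces that move as a rook or as an $(r,2r)$-leaper on an $n\times n$ board is P-recursive. \qed
\end{cor}

Our method stops at $3$-prolific permutations, whose forbidden moves include both $(1,1)$ and $(2,2)$. A chain of marks $(2,2)$ can alternate with one chain in the columns and with a different one in the rows. Shortening it then forces changes in other chains, and the proof of Proposition \ref{P:reduce} does not apply. We do not know whether the number of permutations without attacks is P-recursive even for $S=\{(1,1),(2,2)\}$.

\end{document}
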